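\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\E}{\mathbb{E}}

\title{Almost all $k\times k$ permutation matrices have saturation function $(4+o(1))k\ln k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation function $\sat(n,P)$ is the least number of ones in a maximal $n\times n$ 0-1 matrix avoiding the pattern $P$. Geneson proved that it is bounded in $n$ for almost all $k\times k$ permutation matrices $P$, with the bound $O(k^2)$. Berendsohn then determined which permutation matrices have bounded saturation functions.

We determine the typical value. Almost all $k\times k$ permutation matrices have $\sat(n,P)=(4+o(1))k\ln k$ for every $n\ge 43k$. More precisely, the shape of $P$ near its four corners forces a certain number $F(P)$ of ones in every saturating matrix, and we prove that $\sat(n,P)-F(P)$ is of order $k$ in probability. As a consequence, the saturation function of a random permutation matrix is asymptotically normal, centered at $4k\ln k$ with scale $k\sqrt{8\ln k}$.
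\end{abstract}

\noindent{\bf Keywords} saturation functions, pattern avoidance, 0-1 matrices, random permutations

\noindent{\bf AMS subject classification} 05D99, 05A05, 60C05

\section{Introduction}

A \emph{copy} of a 0-1 matrix $P$ in a 0-1 matrix $A$ is a pair of increasing maps, from the rows and columns of $P$ to those of $A$, that takes ones to ones. If there is no copy, then $A$ \emph{avoids} $P$. The largest number of ones in an $n\times n$ matrix avoiding $P$ has been studied extensively, and Marcus and Tardos \cite{mt} showed that it is $O(n)$ when $P$ is a permutation matrix. Brualdi and Cao \cite{bc} introduced the corresponding minimization problem. A matrix is \emph{saturating} for $P$ if it avoids $P$ and no zero can be changed to a one without losing this property. The least number of ones in such an $n\times n$ matrix is denoted by $\sat(n,P)$.

Fulek and Keszegh \cite{fk} showed that $\sat(n,P)$ is always either bounded or linear in $n$, and gave the first nontrivial bounded example. Geneson \cite{g} proved that it is bounded for almost all $k\times k$ permutation matrices. Berendsohn \cite{b1,b2} proved that it is bounded for a permutation matrix exactly when the matrix is indecomposable, that is, not block diagonal or block antidiagonal. Later work has treated other patterns and higher dimensions \cite{bdgg,gt,t}.

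Less is known about the size of the bound. For large $n$, Geneson's construction gives $\sat(n,P)=O(k^2)$ for almost all permutation matrices, and Berendsohn's gives $O(k^4)$ for all indecomposable ones. We know of no better estimate for almost all $P$. Both proofs build a matrix with an empty row and an empty column in which no one can be added. They then saturate the rest of the matrix arbitrarily, so the bound is the area of the matrix.

We show that the truth is much smaller, and we find it asymptotically. We call the ones of a $k\times k$ permutation matrix $P$ its \emph{points}, and write $(r,\pi(r))$ for the point in row $r$. For the top left corner, count the pairs $(i,j)\in[k]^2$ such that no point lies in both the first $i$ rows and the first $j$ columns. Let $F(P)$ be the sum of the corresponding counts over the four corners. It is easy to see that $\sat(n,P)\ge F(P)+k-1$ for $n\ge 2k$. We prove that for almost all $P$ this is tight apart from the coefficient of $k$, and that $F(P)=(4+o(1))k\ln k$.

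As in \cite{fk,g,b2}, we prevent an entry from becoming a one by surrounding it with a copy of $P$ that lacks one point. The difference is that we do this for all but about $F(P)$ entries of a matrix with $\Theta(k^2)$ entries. The incomplete copies overlap heavily, and they are organized so that any embedding of $P$ must solve a constraint satisfaction problem that has no solution. Similar encodings of constraints in a grid appear in hardness proofs for permutation pattern matching \cite{gm,bkm}. Here the pattern is given rather than designed, and we use its randomness to keep embeddings in place.

The construction works for the following family. Two sets of points are \emph{order-isomorphic} if some bijection between them preserves the order of rows and the order of columns. A point $(a,b)$ is a \emph{record} if no point lies both above it and to its left. Given an integer $h$, a record is \emph{tame} if $a,b\ge\sqrt h$. Throughout, $L=\lceil k^{0.97}\rceil$ and $d=1502$. We say that $P$ is \emph{$h$-generic} if $P$ and all of its rotations and reflections have these properties.
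\begin{enumerate}[(G1)]
\item Two disjoint order-isomorphic sets of points have fewer than $3k^{2/3}$ points each.
\item If $uv\ge k^{3/2}$, then any $u$ consecutive rows and $v$ consecutive columns have at least $uv/(2k)$ points in common.
\item There are at most $\ln^2k$ records. Every tame record $(a,b)$ has $a,b\le k/4$, and some tame record has $a\le h$.
\item If $(a,b)$ is a tame record or the leftmost point, then $d+1<a\le k-10L$. Moreover, the columns $\pi(a+e)$ with $0<|e|\le d+1$ lie between $b+10L$ and $k-10L$, and they differ pairwise by more than $10L$.
\item If $(a,b)$ and $(a',b')$ are distinct tame records, then $\pi(a+1)$ differs by more than $10L$ from both $b'$ and $\pi(a'+1)$.
\end{enumerate}

Section \ref{new} bounds the saturation function of every generic matrix, shows that almost all permutation matrices are generic, and finds the distribution of $F(P)$. Section \ref{disc} lists some problems that remain open.

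\section{New results}\label{new}

Our main result is the following.

\begin{thm}\label{main}
Let $\omega(k)\to\infty$ arbitrarily slowly. Almost all $k\times k$ permutation matrices $P$ satisfy
\[
F(P)+k-1\le \sat(n,P)\le F(P)+\omega(k)\,k\qquad\text{for all } n\ge 43k,
\]
and almost all satisfy $\sat(n,P)=(4+o(1))k\ln k$ for all $n\ge43k$. If $P$ is uniformly random and $n=n(k)\ge 43k$, then
\[
\frac{\sat(n,P)-4k\ln k}{k\sqrt{8\ln k}}
\]
converges in distribution to a standard normal variable as $k\to\infty$.
\end{thm}

The lower bound holds for every permutation matrix.

\begin{lem}\label{lower}
If $n\ge 2k$, then $\sat(n,P)\ge F(P)+k-1$.
\end{lem}

\begin{proof}
A copy of $P$ can send the point $(a,b)$ to the entry $(i,j)$ only if $a\le i$ and $b\le j$. Applying this at all four corners gives $F(P)$ distinct entries that no copy can use. All of them are ones in a saturating matrix. Such a matrix also has a zero, and changing it creates a copy of $P$, which uses $k-1$ further ones.
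\end{proof}

Most of the work goes into the upper bound.

\begin{thm}\label{upper}
There are absolute constants $C$ and $h_0$ such that, if $h_0\le h\le \ln k$ and $P$ is $h$-generic, then $\sat(n,P)\le F(P)+Chk$ for all $n\ge43k$.
\end{thm}

We construct a matrix $M$ that avoids $P$ and in which very few zeroes can be changed to ones. It is built from $40$ gadgets. Four of them deal with the corners of $M$, and four keep a row and a column empty. The other $32$ deal with the rest of $M$, including the regions occupied by the gadgets themselves.

Until the end of the proof of Theorem \ref{upper}, $P$ is $h$-generic, $h\le\ln k$ is sufficiently large, and implied constants are absolute. Put
\[
B=\lceil k^{0.001}\rceil,\qquad Q=B^2,\qquad S=\lceil k^{0.01}\rceil,\qquad m=501,
\]
so that $d=m+1001$. A \emph{line} is a row or a column. Every definition made for rows is also made for columns.

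\paragraph{Bands.}
The rows of $M$ form six \emph{bands} $R_0,\dots,R_5$ from top to bottom, and the columns form bands $C_0,\dots,C_5$ from left to right. Between consecutive bands there is one \emph{separator} row, except that there are three between $R_2$ and $R_3$. The middle one of these three is the \emph{central row}.

The \emph{outer} bands $R_0$ and $R_5$ have $k$ rows each, and the $r$th row of each is regarded as a copy of row $r$ of $P$. The first $h$ rows of $R_0$ and the last $h$ rows of $R_5$ are \emph{margin} rows. The \emph{walls} of a band are the two rows that enclose its non-margin part, so each wall is a separator or a margin row. The \emph{inner} bands $R_1,\dots,R_4$ consist of the body rows of the gadgets, which we define next.

\paragraph{Gadgets.}
We describe a gadget for the top left corner. For another corner, exchange top with bottom, left with right, or both. Records then refer to that corner, and $R_5$ or $C_5$ replaces $R_0$ or $C_0$. All numberings of lines and copies, however, run from the top and from the left.

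A gadget has $O(\ln^2k)$ pairwise disjoint \emph{row intervals}, each consisting of $3L$ consecutive rows of $P$. Its \emph{body rows} are consecutive rows of an inner band. They are obtained by listing the rows of $P$ in order, with each row interval listed $S$ times in succession. These copies of the interval are numbered $0,\dots,S-1$. Distinct gadgets have no body line in common. A body has $(1+o(1))k$ rows and $(1+o(1))k$ columns, so $M$ has at most $43k$ rows and at most $43k$ columns.

A gadget also has a set of \emph{placements}. A placement $\psi$ has a \emph{hole} $(a,b)$, which is a record. It consists of increasing maps from the rows of $P$ other than $a$ to the rows of $M$, and from the columns other than $b$ to the columns of $M$. Some rows of $P$ are \emph{probe rows} of $\psi$. Together with row $a$ they form a set of consecutive rows that meets no row interval. The rows of $P$ are mapped as follows.
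\begin{itemize}
\item Each row above this set goes to its copy in $R_0$.
\item Each row below this set goes to a copy in the body, and each row interval below it goes onto one of its $S$ copies.
\item The images of the probe rows are specified separately for each gadget.
\end{itemize}
A point in a probe row is a \emph{row probe}. It will always lie in the middle third of a column interval to the right of the hole, so it is sent to a body column. We say that this interval is \emph{centered} at the probe.

The ones of $M$ are the entries $\psi(p)$, where $\psi$ is a placement of a gadget and $p$ is a point other than its hole. If $p$ is not a probe of $\psi$, we call $\psi(p)$ an \emph{ordinary one} with \emph{label} $p$. Since holes are records, every one made by a gadget lies in a body line of that gadget.

A placement with hole $(a,b)$ \emph{blocks} the entries that lie strictly between the images of rows $a\pm1$ and strictly between the images of columns $b\pm1$. Lines that do not exist impose no condition. A one at a blocked entry would complete a copy of $P$.

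Finally, some row intervals are matched with column intervals to form \emph{coupled pairs}. Every placement sends both members of a coupled pair to the body and uses the same copy number for both. This number is the \emph{state} of the pair. Each gadget has a distinguished coupled pair, its \emph{master pair}.

In the three constructions below, the intervals centered at probes satisfy the requirements above by (G4), (G5) and their transposes. All other intervals are chosen disjoint from these and from each other, and beyond all holes and probe lines of the gadget. There is room for this by (G3) and (G4).

\paragraph{Corner gadgets.}
There is one such gadget for each corner, with body in $R_2$ and $C_2$. For the top left corner, list the tame records as $(a_s,b_s)$, $s=0,1,\dots$. Placement number $s$ has hole $(a_s,b_s)$. It sends its only probe row $a_s+1$ to the separator after $R_0$, and its only probe column $b_s+1$ to the separator after $C_0$. The intervals are those centered at the probes of all these placements, together with a master pair. Placement $s$ uses copy $s$ of every interval that it sends to the body. It blocks all $(i,j)\in R_0\times C_0$ with $i\ge a_s$ and $j\ge b_s$.

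\paragraph{Line gadgets.}
The first such gadget has its body in $R_3$ and $C_3$. It has a single placement, whose hole is the leftmost point $(a,1)$. The probe rows $a\pm1$ go to the two separators next to the central row, and there are no probe columns. The intervals are the two centered at the probes, together with a master pair, and copy $0$ of each is used. This gadget blocks the part of the central row to the left of its body.

The second line gadget is its analogue under a half-turn. Its hole is the rightmost point and its body is in $R_2$ and $C_2$, so it blocks the part of the central row to the right of its body. Thus the whole central row is blocked. The transposed constructions give two more gadgets, which block the whole central column.

\paragraph{Reading gadgets.}
There is one such gadget for each of the $32$ pairs $(\alpha,\beta)\in\{0,\dots,5\}^2\setminus\{0,5\}^2$. Its purpose is to block most of $R_\alpha\times C_\beta$. Call $0,1,2$ low and $3,4,5$ high. The body lies in $R_\sigma$ and $C_\tau$, where $\sigma,\tau\in\{1,2,3,4\}$ are chosen so that $\sigma\ne\alpha$, $\tau\ne\beta$, $\tau$ is low exactly when $\alpha$ is low, and $\sigma$ is low exactly when $\beta$ is high. For any two reading gadgets, with parameters $(\alpha,\beta,\sigma,\tau)$ and $(\alpha',\beta',\sigma',\tau')$, we then have
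\begin{equation}\label{layout}
\tau=\beta'\quad\Longrightarrow\quad \sigma'\ne\alpha .
\end{equation}

The gadget uses a top corner if $\sigma>\alpha$ and a bottom corner otherwise. It uses a left corner if $\tau>\beta$ and a right corner otherwise. All its placements have the same hole $(a,b)$, a tame record for this corner. If $R_\alpha$ is outer, we take the hole among the $h$ rows nearest to the corner. If $C_\beta$ is outer, we take it among the $h$ columns nearest to the corner. This is possible by (G3).

The probe lines are the rows $a\pm e$ and the columns $b\pm e$ for $1\le e\le d+1$. The probes with $e\le d$ are called \emph{readers}. There is an interval centered at each probe, and each reader's interval is coupled with a further interval. There is also a master pair. The four uncoupled intervals are always sent to copy $0$.

Before listing the placements we need some terminology. All probes that are not readers, in gadgets of any kind, are \emph{stoppers}. The column to which a row stopper is sent is a \emph{stopper column}. All bodies and stopper lines are already determined. A line of $M$ is \emph{plain} if it is not a separator, a margin line or a stopper line. We number the plain rows consecutively and refer to them by these numbers.

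For $0\le s<Q$, copy $s$ of the column of a row reader, in the body of its gadget, is a \emph{track} with \emph{value} $s$. The same goes for copy $s$ of the row of a column reader. Give each plain line a \emph{code} in $\{0,\dots,Q-1\}^m$ as follows. A track with value $s$ has code $(1,s,0,\dots,0)$. Every other plain line is a copy of a line through some point $p$. Its code is $0$ followed by the $500$ base-$Q$ digits of the number of $p$, where the points are numbered $0,\dots,k-1$.

For a plain row $i$, define
\[
f_e(i)=\begin{cases}
\text{the $e$th entry of the code of $i$}, & 1\le e\le m,\\
\lfloor i/B^t\rfloor \bmod Q, & e=m+1+t,\ 0\le t\le1000.
\end{cases}
\]
Set $f_e(i)=0$ for $i\le0$, and let
\[
W(i)=\{f_e(i-e),\,f_e(i):1\le e\le d\}.
\]
Define $f'_e(j)$ and $W'(j)$ in the same way for plain columns. A pair $(i,j)$ of a plain row and a plain column is \emph{protected} if
\begin{itemize}
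\item $i$ and $j$ have the same code, or
\item $j$ is a track with value in $W(i)$, or
\item $i$ is a track with value in $W'(j)$.
\end{itemize}

The gadget for $(\alpha,\beta)$ has one placement for each unprotected pair $(i,j)$ such that the plain rows $i-d,\dots,i+d$ lie in $R_\alpha$ and the plain columns $j-d,\dots,j+d$ lie in $C_\beta$. It is defined as follows.
\begin{itemize}
\item The rows $a\pm(d+1)$ go to the walls of $R_\alpha$. For $1\le e\le d$, the rows $a\pm e$ go to the plain rows $i\pm e$.
\item The coupled pair of the reader in row $a-e$ has state $f_e(i-e)$. That of the reader in row $a+e$ has state $f_e(i)$.
\item The probe columns and the column readers are treated in the same way, using $C_\beta$, $j$ and $f'_e$.
\item The master state encodes, by a fixed injection, the tuple
\[
\mu(i,j)=\bigl(f_1(i),\,f_2(i),\,f'_1(j),\,f'_2(j),\,e^*,\,f_{e^*}(i)\bigr),
\]
where $e^*$ is the first position at which the codes of $i$ and $j$ differ. There are at most $4mQ^3\le S$ such tuples.
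\end{itemize}
The choice of corner and hole ensures that the row and column maps are increasing. This placement blocks every entry strictly between the plain rows $i\pm1$ and strictly between the plain columns $j\pm1$. The construction of $M$ is now complete.

\begin{lem}\label{facts}
The matrix $M$ has the following properties.
\begin{enumerate}[(a)]
\item There are no ones in the central row, in the central column, or in $R_\alpha\times C_\beta$ for $\alpha,\beta\in\{0,5\}$.
\item A stopper line contains at most a single one. It is made by the stopper and lies in a separator or a margin line.
\item Consider a row reader of the gadget for $(\alpha,\beta)$. All ones of its tracks that lie in $R_\alpha$ are made by that reader. The same holds for column readers and $C_\beta$.
\item If a plain row $i$ and a plain column $j$ meet in a one, then $(i,j)$ is protected.
\end{enumerate}
\end{lem}

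\begin{proof}
Every one lies in a body line, and no placement uses a central line. This gives (a).

A one in a body column of a gadget is made either by the point of that gadget which the column represents, or by a column reader. Column readers use only plain columns. All placements that send the column of a stopper to its stopper column also send its row to the same place. This gives (b).

For (c), a track of the row reader lies in $C_\tau$. A column reader can put a one in it only if its gadget has $\beta'=\tau$. That one lies in $R_{\sigma'}$, and $\sigma'\ne\alpha$ by \eqref{layout}. The statement for column readers follows from \eqref{layout} with the two gadgets exchanged.

For (d), an ordinary one with label $p$ lies in copies of the two lines through $p$. Neither is a track, so they have the same code. A one made in plain row $i$ by the reader in row $a-e$ lies in a track with value $f_e(i)$. A one made there by the reader in row $a+e$ lies in a track with value $f_e(i-e)$. Both values belong to $W(i)$. Column readers are symmetric, and the ones made by stoppers lie in lines that are not plain.
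\end{proof}

\begin{lem}\label{count}
At most $F(P)+O(hk)$ entries of $M$ are not blocked.
\end{lem}

\begin{proof}
Separators and margin lines contain $O(hk)$ entries, so we may ignore them.

Consider $(i,j)\in R_0\times C_0$ with $i,j>h$, and suppose it is not counted by $F(P)$. Then some record $(a,b)$ has $a\le i$ and $b\le j$. If $a<\sqrt h$, take a tame record $(a',b')$ with $a'\le h$. It has $a'>a$, hence $b'<b$, and so $a'\le i$ and $b'\le j$. The case $b<\sqrt h$ is symmetric. Thus we may assume that $(a,b)$ is tame, and then the corner gadget blocks $(i,j)$. The other corners are the same.

Now consider an entry in any other block $R_\alpha\times C_\beta$. Round it to a pair of plain lines by replacing a stopper line with the line just before it, which is plain. At most four entries round to each pair. Apart from $O(k)$ entries near the walls, the reading gadget blocks every entry that rounds to an unprotected pair. It remains to show that only $O(k)$ pairs are protected.

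A line of $P$ has at most $42$ copies in $M$ if it lies in no interval of any gadget, and at most $42S$ otherwise. So the number of pairs of non-track lines with equal codes is at most
\[
42^2k+O(S^2L\ln^2k)=O(k).
\]
There are $O(1)$ tracks with each value, so $O(Q)$ pairs of tracks have equal codes. Since $|W(i)|\le2d$, each row $i$ meets $O(1)$ tracks with value in $W(i)$, and likewise for columns.
\end{proof}

To prove that $M$ avoids $P$, we first show that any copy of $P$ would have to follow the placements of a single gadget.

\begin{lem}\label{rigid}
Let $\phi$ be a copy of $P$ in $M$. Then there are a gadget $g$ and a number $s_v$ for each of its coupled pairs $v$, with $s_0$ denoting the number for the master pair, such that the following hold.
\begin{enumerate}[(a)]
\item $\phi$ sends each line in the middle third of either interval of $v$ to its copy number $s_v$.
\item For any coupled pairs $v$ and $w$, some placement of $g$ gives them the states $s_v$ and $s_w$.
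\item Suppose that all placements of $g$ with master state $s_0$ send a certain interval onto the same copy in the body. Then $\phi$ agrees with them on the lines in the middle third of that interval.
\end{enumerate}
\end{lem}

\begin{proof}
Call a point $p$ \emph{faithful} if $\phi(p)$ is an ordinary one with label $p$. We first bound the number of unfaithful points.

The ones made by row probes lie in $O(Q+\ln^2k)$ columns, and those made by column probes lie in $O(Q+\ln^2k)$ rows. So $\phi$ uses $O(Q+\ln^2 k)$ of them.

Divide the ordinary ones into $O(S^2)$ \emph{layers} according to their gadget and the types of their row and column. Here the type of a line is ``outer'' or its copy number, with copy number $0$ for body lines outside the intervals. Taking labels is an order-isomorphism from each layer to a set of points. On the unfaithful points sent to a given layer, the map from $p$ to the label of $\phi(p)$ is therefore an order-preserving injection without fixed points. The graph joining each point to its image has maximum degree at most $2$, so it is $3$-colorable. Hence at least a third of these points form a set disjoint from its image. By (G1), fewer than $9k^{2/3}$ unfaithful points are sent to each layer. In total, at most $k^{0.7}$ points are unfaithful.

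Next, divide the rows of $M$ into $49$ zones: the $40$ bodies, the two outer bands and the seven separators. Their preimages under $\phi$ divide the rows of $P$ into \emph{parts} of consecutive rows. Do the same for columns. Call a part \emph{large} if it has at least $k^{0.9}$ lines. By (G2), every large row part meets every large column part in a faithful point.

We claim that some large row part is sent to a body. Suppose not, and take a large column part $J$. No one lies in two outer bands, so $J$ is sent to the body of some gadget. The master row interval of this gadget has $3L$ rows, of which $O(k^{0.9})$ lie in parts that are not large. So at least $L$ consecutive rows of it are sent to an outer band. By (G2), these rows meet $J$ in a faithful point. Its image is an ordinary one of the gadget that lies in an outer row band and has its label in the master row interval. No such one exists, which proves the claim.

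In the same way, some large column part is sent to a body. An ordinary one never lies in body lines of two different gadgets. Hence all bodies that receive large parts belong to one gadget $g$.

Call a point $p$ \emph{good} if $\phi(p)=\psi(p)$ for some placement $\psi$ of $g$. Every faithful point whose row and column lie in large parts is good, so only $O(k^{0.9})$ points are not good. By (G2), any $L$ consecutive rows and $L$ consecutive columns share at least $k^{0.94}/2$ points. Thus they share a good point.

Write $I^1,I^2,I^3$ for the thirds of an interval $I$, in order. Let $v=(I_v,J_v)$ be a coupled pair. Choose good points $p\in I_v^1\times J_v^3$ and $p'\in I_v^3\times J_v^1$, and let $s$ and $s'$ be the states of $v$ in the corresponding placements. Since $p$ is above $p'$, we have $s\le s'$. Since $p'$ is to the left of $p$, we have $s'\le s$. Put $s_v=s=s'$. Copy $s_v$ of $I_v$ consists of consecutive rows of $M$, and $\phi$ is increasing. So $\phi$ sends every row between those of $p$ and $p'$ to its copy number $s_v$. The same holds for columns, which proves (a).

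For (b), take a good point in $I_v^2\times J_w^2$. By (a), its placement has states $s_v$ and $s_w$.

For (c), let $J$ be a column interval as in the statement, and let $I_0$ be the master row interval. Take good points in $I_0^2\times J^1$ and $I_0^2\times J^3$. By (a), their placements have master state $s_0$. So $\phi$ sends both of their columns to the specified copy of $J$, and it must do the same for all columns between them. Row intervals are symmetric.
\end{proof}

\begin{lem}\label{avoid}
The matrix $M$ avoids $P$.
\end{lem}

\begin{proof}
Suppose that $\phi$ is a copy of $P$, and apply Lemma \ref{rigid}. By part (b), some placement $\psi$ of $g$ has master state $s_0$. All placements with this master state have the same hole and stoppers, and they treat the intervals centered at these stoppers in the same way. By Lemma \ref{rigid}(c) and Lemma \ref{facts}(b), $\phi$ agrees with $\psi$ at every stopper of $\psi$.

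If $g$ is a corner gadget, it follows that $\phi$ sends the hole into the intersection of two outer bands. If $g$ is a line gadget, then $\phi$ sends the hole into a central line. Both conclusions contradict Lemma \ref{facts}(a).

So let $g$ be the reading gadget for $(\alpha,\beta)$, with hole $(a,b)$. The rows $a-d,\dots,a+d$ are sent strictly between the walls of $R_\alpha$, and likewise for columns. By Lemma \ref{facts}(b), the image of the hole lies in a plain row $i$ and a plain column $j$. By Lemma \ref{facts}(d), the pair $(i,j)$ is protected. We will show that it is also unprotected.

Let $u_e$ and $w_e$ be the numbers $s_v$ for the coupled pairs of the readers in rows $a-e$ and $a+e$. These readers are sent to their tracks with values $u_e$ and $w_e$. By Lemma \ref{facts}(c), they are sent to plain rows, say $r_e$ and $q_e+e$, with
\[
u_e=f_e(r_e),\qquad w_e=f_e(q_e).
\]
Since $\phi$ is increasing, $r_e\le i-e$ and $q_e\ge i$, and $\delta_e=q_e-r_e$ increases with $e$. By Lemma \ref{rigid}(b), for each $e$ there is a plain row $i'>d$ with
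\begin{equation}\label{pair}
(u_e,w_e)=\bigl(f_e(i'-e),\,f_e(i')\bigr).
\end{equation}

We show by downward induction on $t$ that $\delta_e<B^{t+2}/2$ for $e=m+1+t$. For $t=1000$ this holds because $\delta_e<43k$. Suppose it holds for some $t\ge1$. Then
\[
\Delta=\lfloor q_e/B^t\rfloor-\lfloor r_e/B^t\rfloor
\]
satisfies $0\le\Delta<Q/2+1$. By \eqref{pair} and the inequality $e\le B^t$, it is congruent to $0$ or $1$ modulo $Q$. Hence $\Delta\le1$, which gives $\delta_{e-1}<\delta_e<2B^t\le B^{t+1}/2$ and completes the induction step. Because $r_e\le i-e\le i\le q_e$, the inequality $\Delta\le1$ also gives
\begin{equation}\label{sandwich}
f_e(i-e),\ f_e(i)\in\{u_e,w_e\}\qquad(m+1<e\le d).
\end{equation}

For $e=m+1$ we have $0<\delta_e<Q/2$, and \eqref{pair} gives $\delta_e\equiv e\pmod Q$. So $\delta_e=e$. The readers in rows $a\pm(m+1)$ are therefore sent to the plain rows $i\pm(m+1)$, and the readers between them have no room to move. Thus
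\begin{equation}\label{exact}
u_e=f_e(i-e),\qquad w_e=f_e(i)\qquad(1\le e\le m+1).
\end{equation}
By \eqref{sandwich} and \eqref{exact}, every element of $W(i)$ is one of the numbers $u_e,w_e$. The same arguments apply to the column readers.

Let $s_0$ encode the tuple $(y_1,y_2,z_1,z_2,e^*,y^*)$. By Lemma \ref{rigid}(b), each reader's number $s_v$ is its state in the placement of some unprotected pair $(i',j')$ for which $\mu(i',j')$ equals this tuple. Apply this to the readers in rows $a+1,a+2,a+e^*$ and in columns $b+1,b+2,b+e^*$. With \eqref{exact} and its column version, we obtain
\[
\bigl(f_1(i),f_2(i),f'_1(j),f'_2(j)\bigr)=(y_1,y_2,z_1,z_2),\qquad f_{e^*}(i)=y^*\ne f'_{e^*}(j).
\]
In particular, $i$ and $j$ have different codes.

Suppose that $j$ is a track with value $s$. Then $(z_1,z_2)=(1,s)$, so every $j'$ as above is also a track with value $s$. Each of the numbers $u_e,w_e$ lies in $W(i')$ for such an unprotected pair $(i',j')$, and so differs from $s$. Hence $s\notin W(i)$. Symmetrically, if $i$ is a track, then its value is not in $W'(j)$. So $(i,j)$ is unprotected, a contradiction.
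\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{avoid}, we can add ones to $M$ until we reach a matrix $M'$ that is saturating for $P$. Every blocked entry is a zero of $M'$. So $M'$ has at most $F(P)+O(hk)$ ones by Lemma \ref{count}, and its central row and column are empty.

As in \cite{fk}, we repeat this row and this column until the matrix is $n\times n$. The result avoids $P$, because $P$ has no empty line. It is saturating, because each of its zeroes lies in a submatrix equal to $M'$.
\end{proof}

Two probabilistic lemmas remain.

\begin{lem}\label{almostall}
If $h=h(k)\to\infty$ and $h\le\ln k$, then almost all $k\times k$ permutation matrices are $h$-generic.
\end{lem}

\begin{proof}
By symmetry, it suffices to show that a uniformly random $P$ has each of (G1)--(G5) with probability $1-o(1)$.

Property (G1) is Gawron's first moment bound for twins (see \cite{dgr}). Two given disjoint sets of $s$ rows carry order-isomorphic sets of points with probability $1/s!$. For $s=\lceil3k^{2/3}\rceil$ we have $\binom ks^2/s!\le(\mathrm e^3k^2/s^3)^s=o(1)$.

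For (G2), the number of points in a given rectangle is hypergeometric with mean $\lambda=uv/k\ge\sqrt k$. It is less than $\lambda/2$ with probability at most $\exp(-\lambda/8)$ \cite[Theorem 2.10]{jlr}. There are at most $k^4$ rectangles.

Row $a$ contains a record with probability $1/a$. Given that it does, the column of the record has mean $(k+1)/(a+1)$. Therefore
\begin{equation}\label{records}
\E\,\#\{\text{records}\}\le1+\ln k,\qquad \E\sum_{(a,b)\text{ tame}}b=O(k/\sqrt h).
\end{equation}
Markov's inequality and transposition give the upper bounds in (G3). The leftmost point among the first $h$ rows is a record. It fails to be tame with probability at most $h^{-1/2}+h^{3/2}/k$. This proves (G3).

For (G4), fix $\sqrt h\le a,b\le k/4$. Condition on $(a,b)$ being a record, and possibly on the point in one other row. The point in any further row then lies in a given column with probability at most $2/k$. For a row above $a$, this follows from the symmetry of the unused columns to the right of $b$. For a row below $a$, it follows from the symmetry of the unused rows below $a$. So (G4) fails at $(a,b)$ with conditional probability $O((b+L)/k)$. By \eqref{records}, the total probability of such a failure is $O(h^{-1/2}+L\ln k/k)=o(1)$. The leftmost point lies in a uniformly random row, and (G4) fails there with probability $O(L/k)$.

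For (G5), suppose first that $a'>a$. Then $b'<b$, so (G4) already separates $\pi(a+1)$ from $b'$. The other condition is symmetric in the two records, so it suffices to treat $a'<a\le k/4$. Reveal the first $a$ rows. They determine whether row $a$ contains a record, and they determine $b'$ and $\pi(a'+1)$ for all earlier records. If there are at most $\ln^2k$ of these records, then $\pi(a+1)$ is within $10L$ of one of these values with probability $O(L\ln^2k/k)$. Summing over $a$ with weight $1/a$ gives $o(1)$.
\end{proof}

For a single corner, the next lemma is essentially H\"oglund's limit theorem for sums of minima \cite{h}. We give a proof that handles all four corners together.

\begin{lem}\label{clt}
For uniformly random $P$, the variable $(F(P)-4k\ln k)/(k\sqrt{8\ln k})$ converges in distribution to a standard normal variable.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_k$ be independent and uniform on $(0,1)$, and let $\pi(i)$ be the rank of $U_i$. Put $Y_0=1$ and $Y_i=\min(U_1,\dots,U_i)$, so that $\E Y_i=1/(i+1)$ and $\E Y_i^2=O(1/i^2)$. Put $K=\lfloor k/2\rfloor$. We write $O_p$ for a bound that holds in probability.

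The contribution $F_1$ of the top left corner is $\sum_{i=1}^k X_i$, where $X_i=\#\{t>i:U_t<Y_i\}$. Given $U_1,\dots,U_i$, the variable $X_i$ is binomial with parameters $k-i$ and $Y_i$. Thus $\E|X_i-kY_i|\le1+\sqrt{k/i}$, and so
\[
F_1/k=\sum_{i=0}^{K-1}Y_i+O_p(1).
\]

Let $\xi_i=\ln(Y_{i-1}/Y_i)$. Given the past, $\xi_i$ is a standard exponential variable with probability $Y_{i-1}$, and is zero otherwise. So the $D_i=Y_{i-1}-\xi_i$ are martingale differences, with conditional variances $2Y_{i-1}-Y_{i-1}^2$ and with $\E D_i^4=O(1/i)$. Since $\sum_{i\le K}\xi_i=-\ln Y_K=\ln k+O_p(1)$, we have
\[
F_1/k=\ln k+\sum_{i=1}^KD_i+O_p(1).
\]
The last sum has variance $O(\ln k)$. It follows that $\sum_{i<K}Y_i$ is asymptotic to $\ln k$ in probability, and hence that the sum of the conditional variances is asymptotic to $2\ln k$.

For the top right corner, define $Y_i',\xi_i',D_i'$ using $1-U_i$ in place of $U_i$. For $i\ge2$ we have $\xi_i\xi'_i=0$, so the conditional covariance of $D_i$ and $D_i'$ is $-Y_{i-1}Y'_{i-1}$. These covariances have sum $O_p(1)$. Thus the conditional variances of the differences $(D_i+D_i')/\sqrt{4\ln k}$, $i\le K$, have a sum tending to $1$ in probability, and their fourth moments have a sum tending to $0$. These two conditions imply that the sum of the differences converges to a standard normal variable, by the martingale central limit theorem \cite[Corollary 3.1]{hh}.

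The two bottom corners give an independent copy of this sum, built from the last $K$ of the variables $U_i$. Adding the two proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h=\lfloor\min(\sqrt{\omega(k)},\ln k)\rfloor$. The two inequalities follow from Lemma \ref{lower}, Theorem \ref{upper} and Lemma \ref{almostall}. Applying them with $\omega(k)=(\ln k)^{1/4}$ and using Lemma \ref{clt} gives the remaining assertions.
\end{proof}

\section{Discussion}\label{disc}

Theorem \ref{main} shows that, for a typical permutation matrix, almost all the ones in a sparsest saturating matrix are entries that no copy of $P$ could ever use. The excess $(\sat(n,P)-F(P))/k$ is at least $1-1/k$ and is bounded in probability. We do not know whether it converges to a constant. Our estimates also leave open the behavior of $\sat(n,P)$ for $k<n<43k$, where it must fall from $\sat(k,P)=k^2-1$ to about $4k\ln k$.

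The typical bound does not extend to all indecomposable permutation matrices. An increasing oscillation of size $k\ge4$ is indecomposable and satisfies $|\pi(r)-r|\le2$ for all $r$. It has $F(P)=(1-o(1))k^2$, so Lemma \ref{lower} gives a quadratic lower bound. Geneson \cite{g} asked for the largest bounded saturation function of a $k\times k$ permutation matrix. That problem remains open, with the answer lying between $(1-o(1))k^2$ and the bound $O(k^4)$ that follows from \cite{b2}.

\end{document}
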